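\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\Sp{\mathbb S}\def\1{\mathbf 1}
\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cR{\mathcal R}\def\cZ{\mathcal Z}
\def\s{\sigma}\def\g{\gamma}\def\om{\omega}\def\ve{\varepsilon}
\def\vp{\varphi}\def\vt{\vartheta}\def\Gs{G^\sharp}
\def\lan{\langle}\def\ran{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}

\title[Periodic plus compactly supported potentials in $\R^d$]
{Resonances for periodic plus compactly supported potentials in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

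\begin{document}

\begin{abstract}
We study the operator $-\Delta+p+gq$ on $\R^d$, $d\ge2$, where $p$ is an arbitrary bounded real periodic potential, $q$ is bounded, real and compactly supported, and $g$ is a coupling constant. We show that:
1) the resolvent continues around the bottom of the spectrum to nonphysical sheets which contain, near infinity, every sector that avoids the continuous spectrum,
2) such a sector contains $O(r^d)$ resonances of modulus $\le r$,
3) for every continuous $q\ne0$, with no sign condition, and for all $g$ outside a set of Hausdorff dimension zero, there are at least $cr^d$ of them,
4) if $q$ has one sign and its support is a ball, then for such $g$ the resonances obey a Weyl law whose coefficient does not depend on $p$,
5) in odd dimensions an impurity of one sign has at least $cr^{d-1}$ antibound states for every real $g\ne0$.
\end{abstract}

\maketitle

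\section{Introduction and main results}

Let $H_g$ be the operator in $L^2(\R^d)$, $d\ge2$, defined by
\begin{equation}
H_g=H_0+gq,\qquad H_0=-\Delta+p,\qquad p\in L^\infty_{real}(\R^d/\Gamma),\qquad g\in\C .
\end{equation}
Here $\Gamma$ is any lattice and $q\in L^\infty_{real}(\R^d)$ has compact support. We add a constant to $p$ so that the spectrum of $H_0$ starts at $0$. The energy is written as $-z^2$, so the physical sheet is the half-plane $\Re z>0$ and the continuous spectrum lies on the imaginary axis. Fix an open ball $\Omega\supset\supp q$ and put
\[
G(z)=\1_\Omega(H_0+z^2)^{-1}\1_\Omega,\qquad \Re z>0 .
\]

For $d=1$ the Lyapunov function gives an explicit two-sheeted Riemann surface for the resolvent. Korotyaev \cite{K1}, \cite{K2} counted the resonances on this surface and found that the leading term for the non-real ones is the same as for $p=0$. For $d\ge2$ there is no Lyapunov function, and the first task is to find a domain large enough for a counting problem.

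We continue $G$ from small $z>0$ along an arc around $0$ to the point $e^{i\pi m}z$, and call the result the $m$-th sheet. Here $m=1$ if $d$ is odd and $m\in\Z\setminus\{0\}$ if $d$ is even. Let
\[
c_m=\frac{\pi}{(2\pi)^d}\begin{cases}(-1)^{(d+1)/2}, & d\ \text{odd},\\ (-1)^{d/2}\,im, & d\ \text{even}.\end{cases}
\]

\begin{theorem}\label{T1}
There is a domain $\cZ\subset\{\Re z>0\}$, depending only on $p$, which contains $(0,\infty)$ and, for each $\alpha<\frac\pi2$, a set $S_\alpha=\{|\arg z|\le\alpha,\ |z|\ge r_\alpha\}$, and which has the following property. The function $z\mapsto G(e^{i\pi m}z)$ continues holomorphically from small $z>0$ to $\cZ$, and the continuation equals
\begin{equation}\label{Gs}
\Gs(z)=G(z)+c_mK(z).
\end{equation}
The operator $K(z)$ is of trace class, and its singular values satisfy
\begin{equation}\label{sK}
s_j(K(z))\le \exp\big(C_\alpha|z|-cj^{1/(d-1)}\big),\qquad z\in S_\alpha .
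\end{equation}
\end{theorem}

On the physical sheet $\1_\Omega(H_g+z^2)^{-1}\1_\Omega=G(I+gqG)^{-1}$. By the analytic Fredholm theorem this function has the meromorphic continuation $\Gs(I+gq\Gs)^{-1}$ to $\cZ$. Since $\|G(z)\|\le C_\alpha|z|^{-2}$ on $S_\alpha$, the determinant
\begin{equation}\label{D}
D(z,g)=\det\big(I+c_mg\,(I+gqG(z))^{-1}qK(z)\big)
\end{equation}
is holomorphic for large $z\in S_\alpha$. It vanishes exactly where $I+gq\Gs$ is not invertible, that is, at the poles of the continuation. In particular $D(\cdot,g)\not\equiv0$.

\medskip\noindent{\bf Definition.} {\it These poles are the resonances of $H_g$ on the $m$-th sheet. For odd $d$ the resonances with $z>0$ are the antibound states. Let $\#(g,\alpha,r)$ be the number of zeros of $D(\cdot,g)$, with multiplicity, in $\{|\arg z|<\alpha,\ r_*<|z|\le r\}$, where $r_*=r_*(g,\alpha,m)$ is large and fixed.}
\medskip

For $p=0$ these are the usual resonances. Our lower bound needs only one assumption:
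\begin{equation}\label{Q}
q\ge c_0\ \text{ a.e. on some ball,}\quad\text{or}\quad q\le-c_0\ \text{ a.e. on some ball,}\qquad c_0>0 .
\end{equation}
Outside that ball $q$ is arbitrary. Every continuous $q\ne0$ satisfies \eqref{Q}.

\begin{theorem}\label{T2}
i) For all $g\in\C$ and $\alpha<\frac\pi2$, on each sheet, $\#(g,\alpha,r)=O(r^d)$ as $r\to\infty$.

\noindent ii) Let $q$ satisfy \eqref{Q}. There is a set $\cE\subset\C$ of Hausdorff dimension zero such that, for $g\notin\cE$ and on each sheet,
\begin{equation}\label{low}
\liminf_{r\to\infty}\frac{\#(g,\alpha,r)}{r^d}>0\qquad\text{for all}\quad \frac{\pi}{2d}<\alpha<\frac\pi2 .
\end{equation}

\noindent iii) Let $d$ be odd and let $q\ge0$ satisfy \eqref{Q}. Then for every real $g\ne0$ and large $r$ there are at least $cr^{d-1}$ antibound states $z\le r$, where $c>0$.
\end{theorem}

\noindent{\bf Remark.} 1) In particular, \eqref{low} holds for almost every real $g$.

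\noindent 2) The set $\cE$ contains $g=0$. We do not determine its other points, so ii) makes no claim about an individual coupling constant.

\noindent 3) It is essential that $q$ is real. For $p=0$ there are complex $q\in C_0^\infty$, $q\neq 0$, none of whose multiples has a resonance \cite{C2}.
\medskip

To state the asymptotics we define, for $\Re z>0$ and $\nu\ge0$,
\begin{equation}\label{Psi}
\Psi(\nu,z)=\sqrt{\nu^2+z^2}-\nu\log\frac{\nu+\sqrt{\nu^2+z^2}}{z},\qquad
U(z)=\frac4{(d-2)!}\int_0^\infty \nu^{d-2}\big(\Re\Psi(\nu,z)\big)_+d\nu .
\end{equation}
The function $\Psi$ is homogeneous of degree one, $\Psi(0,z)=z$ and $\partial_z\Psi=\sqrt{\nu^2+z^2}/z$. Also $\partial_\nu\Re\Psi<0$ for $\nu>0$, and $\Re\Psi(\cdot,z)$ has exactly one zero $\nu(z)$. Hence $U$ is real analytic and homogeneous of degree $d$, and
\[
\Delta U=\frac{4\nu^{d-2}|\partial_z\Psi|^2}{(d-2)!\,|\partial_\nu\Re\Psi|}\bigg|_{\nu=\nu(z)}>0 .
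\]
We write $B_a=\{|x|<a\}$.

\begin{theorem}\label{T3}
Let $q=0$ outside $B_a$ and let $\operatorname{ess\,inf}_{B_{a'}}q>0$ for each $a'<a$. Then for all $g$ outside a set of Hausdorff dimension zero, on each sheet and for every $\alpha\in(0,\frac\pi2)$,
\begin{equation}\label{weyl}
\#(g,\alpha,r)=\big(C_d(\alpha)+o(1)\big)(ar)^d,\qquad
C_d(\alpha)=\frac1{2\pi}\iint_{|z|<1,\ |\arg z|<\alpha}\Delta U>0 .
\end{equation}
\end{theorem}

\noindent{\bf Remark.} 1) The coefficient depends neither on $p$ nor on $\Gamma$, and on $q$ only through $a$. No symmetry or smoothness is assumed. This is the analogue in $\R^d$ of the counting formula in \cite[Theorem 1.2]{K1}.

\noindent 2) The proof gives the corresponding formula in every sector $\alpha_1<\arg z<\alpha_2$ with $|\alpha_1|,|\alpha_2|<\frac\pi2$.

\noindent 3) We do not count resonances with $|\arg z|\to\frac\pi2$, and we do not study the sheets reached through higher parts of the spectrum.
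\medskip

Let us recall earlier results. For $d=1$ the counting function was found by Zworski \cite{Z1} when $p=0$, and the perturbed Hill operator was studied by Firsova \cite{F} and Korotyaev \cite{K1}, \cite{K2}. For periodic operators with $d\ge2$, resonances were introduced by G\'erard \cite{G}. He continued the resolvent near each real energy, and into larger regions outside an exceptional set. That construction gives no control at large complex energy. We know of no earlier upper bound, lower bound or asymptotic formula for the counting function with a general periodic background in $d\ge2$.

For $p=0$ the upper bound is due to Zworski \cite{Z2} for odd $d$ and to Vodev \cite{Vo} for even $d$. Zworski \cite{Z3} obtained asymptotics for radial potentials with a jump, and Stefanov \cite{S} identified the function $U$. Generic potentials were treated by Christiansen and Hislop \cite{CH}, Christiansen \cite{C3}, Dinh and Vu \cite{DV}, and Cunningham \cite{Cu}. For $q$ of one sign, Christiansen proved that the counting function has order of growth $d$, for quasi-every $g$ if $d$ is odd \cite{C1} and for all real $g\ne0$ if $d$ is even \cite{C4}. Theorem \ref{T2} iii) with $p=0$ is due to Lax and Phillips \cite{LP} and Vasy \cite{Va}. For a given smooth $q$ that changes sign, the published lower bound in odd dimensions is linear in $r$, along a sequence \cite{SB}.

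The paper is organized as follows. In Section 2 we write $K$ as an integral of Bloch waves over a cycle in the complex Fermi surface, and we deform this cycle. In Section 3 we show that on the exponential scale $K$ has the same singular values as for $p=0$. In Section 4 we prove that these large singular values cannot cancel in $D$ for all $g$, whatever the sign of $q$. The theorems are proved in Section 5.

Several tools are borrowed. Positive Bloch solutions below the spectrum are classical, see \cite{KP}, \cite{MT}. The hierarchy of lattice subspaces in Lemma \ref{Lv} resembles the one used for the Bethe--Sommerfeld conjecture \cite{P}. Lemma \ref{Lind} uses biorthogonal functions as in \cite{FR}. Lemma \ref{Lin} and Step 2 of Proposition \ref{PP} are quantitative forms of familiar facts about Pontryagin spaces. The use of subharmonicity in $g$ goes back to \cite{C1} and \cite{DV}.

\section{Preliminaries}

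We fix $\alpha<\frac\pi2$ and write $T=\tan\alpha$ and $\s=\Re z$. The unit sphere in $\R^d$ is $\Sp$. The constants $c,C>0$ do not depend on $z$.

For $\xi\in\C^d$ consider the operator $L(\xi)=-\Delta-2\xi\cdot\nabla+p$ on the torus $\R^d/\Gamma$, taken with normalized measure. Its transpose is $L(-\xi)$. If $L(\xi)\vt=\mu\vt$, then $e^{\xi\cdot x}\vt$ solves $(H_0+\xi^2-\mu)\psi=0$, where $\xi^2=\xi\cdot\xi$.

Let $\xi$ be real. Then $e^{\Delta+2\xi\cdot\nabla}$ is the heat operator composed with a translation. By the Trotter formula the kernel of $e^{-L(\xi)}$ lies between two positive constants independent of $\xi$. By the Perron--Frobenius theorem $L(\xi)$ has a simple principal eigenvalue $\mu(\xi)=\mu(-\xi)$, with $|\mu|\le\|p\|_\infty$ and with eigenfunction $\vt_\xi>0$. We normalize by $\int\vt_\xi\vt_{-\xi}=1$ and $\int\vt_\xi=\int\vt_{-\xi}$. Then $c\le\vt_\xi\le C$, and the Riesz projection $\Pi(\xi)$ has kernel $\vt_\xi(x)\vt_{-\xi}(y)$. The Markov kernel $\vt_\xi(x)^{-1}e^{\mu-L(\xi)}(x,y)\vt_\xi(y)$ also lies between positive constants, so Doeblin's theorem gives
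\begin{equation}\label{gap}
\|e^{-t(L(\xi)-\mu(\xi))}-\Pi(\xi)\|\le Ce^{-2\varkappa t},\qquad t\ge0,\quad \xi\in\R^d,
\end{equation}
with $\varkappa>0$ independent of $\xi$. Put
\[
\Lambda(\xi)=\xi^2-\mu(\xi),\qquad \cB(\xi)(x,y)=e^{\xi\cdot(x-y)}\Pi(\xi)(x,y).
\]

We use two known facts, see \cite{KS}, \cite{KP}. First, $\Lambda$ is real analytic and convex on $\R^d$, $\Lambda(0)=0$, and its Hessian at $0$ is positive definite. Second, the bottom of the spectrum of $H_0$ is attained only by the first band function and only at quasimomentum $k=0$, near which this function equals $-\Lambda(ik)$.

Thus for $\s>0$ the set $\{\Lambda=\s^2\}\subset\R^d$ is a radial graph over $\Sp$ which depends analytically on $\s$. Define the operator $K(\s)$ by
\begin{equation}\label{K}
K(\s)=2\int_{\{\xi\in\R^d:\ \Lambda(\xi)=\s^2\}}\cB(\xi)\,\frac{d\xi}{d\Lambda},
\end{equation}
where $d\xi/d\Lambda$ is the Leray form, equal here to $dS/|\nabla\Lambda|$. This function is holomorphic near $(0,\infty)$. To continue it further we need complex $\xi=\xi'+i\xi''$.

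Let $\g$ run over the nonzero vectors of the dual lattice and put $\rho_\g=\rho_\g(\xi')=|\g|^2+|\xi'\cdot\g|$. Define
\[
\cO(\eta)=\Big\{\xi\in\C^d:\ |\xi''\cdot\g|<\eta\rho_\g+T|\xi'\cdot\g|\,\1_{\{\rho_\g>1/\eta\}}\ \text{ for all }\g\Big\}.
\]
This set is open, contains $\R^d$, and is convex in $\xi''$. A shift of $\xi'$ by at most $\delta_0=\min(1,\frac12\min|\g|)$ changes $\rho_\g$ by a factor between $\frac12$ and $2$. Hence $\cO(\eta)$ contains a neighbourhood of $\cO(\eta/4)$ of fixed radius.

\begin{lemma}\label{LO}
For small $\eta>0$ the eigenvalue $\mu$ and the rank one projection $\Pi$ extend to bounded holomorphic functions on $\cO(\eta)$.
\end{lemma}

\begin{proof}
The operator $A(\xi)=(1-\Delta-2\xi\cdot\nabla)^{-1}$ fixes the constants and multiplies $e^{i\g\cdot x}$ by $1/a_\g(\xi)$, where
\[
a_\g(\xi)=1+|\g|^2+2\xi''\cdot\g-2i\xi'\cdot\g .
\]
On $\cO(\eta)$, $\eta\le\frac14$, we have $\Re a_\g\ge\frac12|\g|^2-(2T+1)|\xi'\cdot\g|$. Together with the imaginary part this gives $|a_\g|\ge c\rho_\g$, where $c=c(T)$. If $\rho_\g>1/\eta$, then both $1/a_\g(\xi)$ and $1/a_\g(\xi')$ are $O(\eta)$. Otherwise $|a_\g(\xi)-a_\g(\xi')|\le2\eta\rho_\g$. Hence $\|A(\xi)-A(\xi')\|\le C\eta$.

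By \eqref{gap}, on the circle $|\zeta-\mu(\xi')|=\varkappa$ the operator
\[
\big(I+A(\xi')(p-1-\zeta)\big)^{-1}=I-(L(\xi')-\zeta)^{-1}(p-1-\zeta)
\]
is bounded uniformly in $\xi'$. So for small $\eta$ the same is true of
\[
(L(\xi)-\zeta)^{-1}=\big(I+A(\xi)(p-1-\zeta)\big)^{-1}A(\xi).
\]
The Riesz projection for this circle is bounded. It has rank one by continuity in $\xi''$, and it is holomorphic because locally the circle can be kept fixed.
\end{proof}

We fix such an $\eta$. For $p=0$ the continuation of \eqref{K} uses the cycle $z\Sp$. This cycle leaves $\cO(\eta)$ near the hyperplanes $\g^\perp$. The next lemma corrects it by a bounded amount.

\begin{lemma}\label{Lv}
There is a smooth map $v:\R^d\to\R^d$ such that $|v|+|\nabla v|+|v(\xi')\cdot\xi'|\le C$ and
\begin{equation}\label{v}
\xi'+it\big(\xi'-v(\xi')\big)\in\cO(\eta/4)\qquad\text{for all}\quad \xi'\in\R^d,\ \ |t|\le T .
\end{equation}
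\end{lemma}

\begin{proof}
Put $l_1=8/\eta$. Given $l_j$, let $V_j(y)$ be the span of those $\g$ for which $\rho_\g(y)\le l_j$. Only finitely many $\g$ can occur, and they satisfy $|y\cdot\g|\le l_j$. So the orthogonal projection of $y$ onto $V_j(y)$ has length at most some $C_j$, for all $y\in\R^d$. Choose
\[
l_{j+1}>l_j+2\big(4T(C_j+1)/\eta\big)^2 .
\]
For each $y$ let $j\le d+1$ be the first index with $V_j(y)=V_{j+1}(y)$, and let $P_y$ be the projection onto this space.

Let $|\xi'-y|\le\delta_0$ and $w=P_y\xi'$. Then $|w|\le C_j+1$ and $w\cdot\xi'=|w|^2$. If $\g\in V_j(y)$, then $(\xi'-w)\cdot\g=0$. Otherwise $\rho_\g(\xi')>l_{j+1}/2>4/\eta$, and
\[
T|w\cdot\g|\le T(C_j+1)\sqrt{\rho_\g(\xi')}<\tfrac\eta4\rho_\g(\xi').
\]
Thus \eqref{v} holds with $w$ in place of $v$. By convexity we may take $v(\xi')=\int\chi(\xi'-y)P_y\xi'\,dy$, where $0\le\chi\in C_0^\infty(B_{\delta_0})$ and $\int\chi=1$.
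\end{proof}

\begin{lemma}\label{LK}
For large $r_\alpha$ the function $K$ continues holomorphically to $S_\alpha$. There it has the form $K(z)=E_+E_-^{\,t}$, where $E_\pm=E_\pm(z)$ map $L^2(\Sp)$ into solutions of
\begin{equation}\label{eq}
(-\Delta+p+z^2)u=0
\end{equation}
on $\R^d$, and
\begin{equation}\label{E}
\|e^{-\s|x|}E_\pm f\|_{L^2(|x|<|z|)}\le|z|^C\|f\| .
\end{equation}
\end{lemma}

\begin{proof}
Write $z=\s(1+it)$ and put $\xi_0(\om)=z\om-itv(\s\om)$ for $\om\in\Sp$. By Lemma \ref{Lv}, $\xi_0\in\cO(\eta/4)$ and $\xi_0^2=z^2+O(1)$. For $|s-1|\le c/|z|$ we have $s\xi_0\in\cO(\eta)$ and
\[
\Lambda(s\xi_0)-z^2=(s^2-1)z^2+O(1).
\]
By Rouch\'e's theorem this function has exactly one zero $s(\om)$ in that disc, and $s(\om)=1+O(|z|^{-2})$. So $\xi(\om)=s(\om)\xi_0(\om)$ is a smooth cycle in $\{\Lambda=z^2\}$. For real $z$ it is the cycle in \eqref{K}. By Cauchy's estimate $\nabla\Lambda=2\xi+O(1)\ne0$ near it. We define $K(z)$ as the integral of $2\cB\,d\xi/d\Lambda$ over this cycle.

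The integrand is a holomorphic form of top degree on $\{\Lambda=z^2\}$, so it is closed. For $z$ near a given point $z_0$ we may therefore use the map $\xi_0$ belonging to $z_0$, which gives a homotopic cycle. Then $s$, and hence $K$, is holomorphic in $z$.

Implicit differentiation gives $|\partial_\om\xi|\le C|z|$, so the Leray form has density $O(|z|^{d-2})$ with respect to $d\om$. Next, $\cB(\xi)(x,y)=e^{\xi\cdot x}\vt^+(x)\,e^{-\xi\cdot y}\vt^-(y)$, where $\vt^\pm$ are eigenfunctions of $L(\pm\xi)$ with bounded $L^2$ norms. This gives the factorization. Finally $\Re\xi(\om)=\s\om+O(1/|z|)$, which gives \eqref{E}.
\end{proof}

For real $z=\s$ we need a more precise form. In this case $\xi(\om)=(\s^2+\mu)^{1/2}\om=-\xi(-\om)$, and $2\,d\xi/d\Lambda=\s^{d-2}\varrho(\om)\,d\om$, where $\varrho=1+O(1/\s)$ is even. Hence
\begin{equation}\label{EJE}
K(\s)=EJE^*,\qquad Jf(\om)=f(-\om),\qquad Ef(x)=\s^{\frac{d-2}2}\int_\Sp e^{\xi\cdot x}\vt_\xi(x)\varrho^{\frac12}f\,d\om .
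\end{equation}
In particular $K(\s)$ is self-adjoint.

Let $\om$ be orthogonal to no $\g$, which is true for a.e. $\om$. Then $\inf_\g\rho_\g(\xi(\om))\to\infty$ as $\s\to\infty$. Take Fourier coefficients in the equation $(-\Delta-2\xi\cdot\nabla)\vt_\xi=(\mu-p)\vt_\xi$. With $p_0=\int p$ we get
\begin{equation}\label{lim}
\vt_{\xi(\om)}\to1\ \text{ in } L^2(\R^d/\Gamma),\qquad \mu(\xi(\om))\to p_0\qquad\text{as}\quad\s\to\infty .
\end{equation}

\section{Spectral properties of $K$}

Below $\|u\|_X$ is the norm in $L^2(X)$. Put $\cN(\nu)=2\nu^{d-1}/(d-1)!$ and define $\nu_j$ by $\cN(\nu_j)=j$. The spherical harmonics of degree $<\nu$ span a space of dimension $(1+o(1))\cN(\nu)$. Asymptotically half of them are even. The origin can be any point of $\R^d$, since we may translate $p$.

\begin{lemma}\label{LS}
The solutions of \eqref{eq} in $B_A$ with $u=O(|x|^n)$ at $0$ form a subspace of codimension at most $(1+o(1))\cN(n)$. For $r\le A/4$ they satisfy
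\begin{equation}\label{schw}
\|u\|_{B_r}\le C(r,A,p)\,e^{2A|z|}\,(4r/A)^n\,\|u\|_{B_A}.
\end{equation}
\end{lemma}

\begin{proof}
If $u=O(|x|^k)$, then $\Delta u=O(|x|^k)$. It follows that $u=Y+O(|x|^{k+1})$, where $Y$ is a homogeneous harmonic polynomial of degree $k$, see \cite{HW}. (Subtract from $u$ the Newton potential of $\Delta u$, with the kernel corrected by its Taylor polynomial of order $k+1$.) This bounds the codimension.

The function $\tilde u(X)=u(x)e^{izy}$, $X=(x,y)\in\R^{d+1}$, satisfies $\Delta\tilde u=p\tilde u$ and $\tilde u=O(|X|^n)$. On harmonics of degree $\ell$ we have $|X|^2\Delta=(\partial_t-\ell)(\partial_t+\ell+d-1)$, where $t=\log|X|$. For $\tau=n-\frac12$ the Fourier transform in $t$ gives the classical inequality \cite{ABG}
\[
\tfrac\tau2\,\big\||X|^{-\tau-\frac{d+1}2}w\big\|\le\big\||X|^{2-\tau-\frac{d+1}2}\Delta w\big\| .
\]
Apply it to $w=\chi\tilde u$, where $\chi\in C_0^\infty(|X|<A)$ equals $1$ for $|X|\le A/2$. This is allowed because $n>\tau$. For large $n$ the term with $p$ is absorbed. With the interior gradient estimate we obtain $\|\tilde u\|_{|X|<2r}\le C(4r/A)^n\|\tilde u\|_{|X|<A}$, which gives \eqref{schw}. For bounded $n$ the estimate is trivial.
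\end{proof}

The next estimate reaches out to distances comparable with $|z|$. At such distances the harmonics of degree $O(|z|)$ have comparable size, so \eqref{lim} can be used there. Fix $b>0$, $\delta\in(0,1)$ and $0<r_0<r_1$. For $\ve\in(0,1)$ put
\[
\nu=b|z|,\qquad \tilde\nu=\nu\sqrt{1+\delta},\qquad R=\ve|z|,\qquad h(r)=\nu^2(1+\delta-\delta r/R),
\]
\[
F(x)=\Re\sqrt{z^2+x},\qquad W(r)=\s r-\int_r^R\big(F(h(s)/s^2)-\s\big)\,ds .
\]
For $x\ge0$ and $|\arg z|\le\alpha$ we have
\begin{equation}\label{F}
F\ge\s,\qquad F'(x)\asymp(|z|+\sqrt x)^{-1},\qquad |(xF')'|\le CF' .
\end{equation}
The function $W$ is increasing. Since $\Re\Psi(\nu,rz)=\s r-\int_r^\infty(F(\nu^2/s^2)-\s)\,ds$, it satisfies
\begin{equation}\label{W}
\Re\Psi(\tilde\nu,rz)\le W(r)\le\Re\Psi(\nu,rz)+C,\qquad 0<r\le R .
\end{equation}

\begin{lemma}\label{L3}
Let $\ve$ be small and fixed. For large $z\in S_\alpha$ every solution of \eqref{eq} in $B_R$ satisfies
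\begin{equation}\label{three}
\|e^{-W(|x|)}u\|_{r_1<|x|<R/2}\le C|z|e^{-W(r_0)}\|u\|_{B_{r_1}}+C\|e^{-\s|x|}u\|_{R/2<|x|<R}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{carl}
\|e^{-W}w\|\le\|e^{-W}(-\Delta+p+z^2)w\|,\qquad w\in H^2,\quad \supp w\subset\{r_0<|x|<R\}.
\end{equation}
In this part the constants do not depend on $\ve$ or on the degree $\ell$. Put
\[
x_0=\frac{\ell(\ell+d-2)}{r^2},\qquad x_1=\frac{h}{r^2},\qquad \beta_0=\sqrt{z^2+x_0},\qquad \theta=-\frac{\beta_0'}{2\beta_0},\qquad \beta=\beta_0+\theta .
\]
Then $\theta=O(1/r)$, $\theta'=O(1/r^2)$ and $\beta^2+\beta'=\beta_0^2+\theta^2+\theta'$. After conjugation by $r^{(d-1)/2}$, the operator $e^{-W}(\Delta-z^2)e^W$ therefore acts on harmonics of degree $\ell$ as
\[
(\partial_r+W'+\beta)(\partial_r+W'-\beta)+O(r_0^{-2}).
\]
The first factor is bounded below by $\s$, since $\Re(W'+\beta)\ge\s$.

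For the second factor put $f=W'-\Re\beta=f_0-\Re\theta$, where $f_0=F(x_1)-F(x_0)$. A phase factor removes the imaginary part of $\beta$, and integration by parts gives
\[
\|(\partial_r+W'-\beta)y\|^2\ge\int(f^2-f')|y|^2dr .
\]
By \eqref{F} and $|h'|=\delta b^2|z|/\ve$ we have
\[
-f_0'=\frac{F'(x_1)|h'|}{r^2}+\frac2r\,xF'(x)\Big|_{x_0}^{x_1}\ge\frac{c}{\ve r^2}-\frac{C|f_0|}r .
\]
Hence, for small $\ve$,
\[
f^2-f'\ge\frac{f_0^2}2-\frac{C|f_0|}r+\frac{c}{\ve r^2}-\frac C{r^2}\ge\frac1{r^2}\ge\frac1{R^2}.
\]
So the product of the two factors is bounded below by $\s/R\ge\ve^{-1}\cos\alpha$. For small $\ve$ this absorbs $O(r_0^{-2})$ and, after summation over the harmonics, also $p$. This proves \eqref{carl}.

Now take $w=\chi u$. Here $\chi$ is radial, rises from $0$ to $1$ inside $(r_0,r_1)$, and falls to $0$ on $(0.6R,0.8R)$ with $k$-th derivative $O(R^{-k})$. On balls of radius $1/|z|$ the weight $W$ varies by $O(1)$, and the interior estimate for $\nabla u$ costs a factor $C|z|$. Since $|z|/R=1/\ve$ and $W(r)=\s r+O(1)$ on $(R/2,R)$, we obtain \eqref{three}.
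\end{proof}

\begin{lemma}\label{Lup}
Let $a>0$ and $z\in S_\alpha$. Then

\noindent i) $s_j(\1_{B_a}E_\pm)\le\exp(C|z|-cj^{1/(d-1)})$ for all $j$;

\noindent ii) $\log s_j(\1_{B_a}E_\pm)\le\Re\Psi(\nu_j,az)+o(|z|)$ as $z\to\infty$, uniformly for $j=O(|z|^{d-1})$.

\noindent The same bounds hold for the operator $E$ in \eqref{EJE}.
\end{lemma}

\begin{proof}
i) Use \eqref{E}, Lemma \ref{LS} with $A=8a$, and the min-max principle.

ii) Fix $b$ and $\delta$. Let $u=E_\pm f$, $\|f\|=1$, vanish at $0$ to order $n=\lceil(1+2\delta)\nu\rceil$. Take $r_1=2r_0<\min(a,\frac14)$. By \eqref{W} and \eqref{Psi}, $e^{-W(r_0)}\le e^{C_1|z|}r_0^{-\tilde\nu}$. By \eqref{schw} with $A=1$, $\|u\|_{B_{r_1}}\le Ce^{C_1|z|}r_0^n$. Here $C_1$ does not depend on $r_0$, and $n-\tilde\nu\ge\delta b|z|$. So we can fix $r_0$ so small that $e^{-W(r_0)}\|u\|_{B_{r_1}}\le1$ for large $z$. Then \eqref{three}, \eqref{E} and \eqref{W} give
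\[
\|u\|_{B_a}\le|z|^Ce^{\Re\Psi(\nu,az)} .
\]
By the min-max principle this bounds $s_j$ whenever $\nu_j\ge(1+3\delta)\nu$.

For small $\nu_j/|z|$ we use the bound $s_1\le|z|^Ce^{a\s}$ from \eqref{E}. Since $\delta$ is arbitrary and $\Psi$ is continuous, finitely many values of $b$ give ii) to any prescribed accuracy.
\end{proof}

\begin{lemma}\label{Llow}
Let $a,b,\delta_1>0$. For large real $\s$ there are subspaces $\cF_\pm\subset L^2(B_a)$ of dimension at least $(\frac12-\delta_1)\cN(b\s)$ such that
\begin{equation}\label{Kpm}
\pm\lan K(\s)\vp,\vp\ran\ge e^{2\Psi(b\s,a\s)-\delta_1\s}\|\vp\|^2,\qquad\vp\in\cF_\pm .
\end{equation}
Consequently $\log s_j(\1_{B_a}K(\s)\1_{B_a})\ge2\Psi(\nu_j,a\s)-o(\s)$, uniformly for $j=O(\s^{d-1})$.
\end{lemma}

\begin{proof}
We use Lemma \ref{L3} with $z=\s$, $r_1=a$, $r_0$ close to $a$ and $\delta$ small. Let $E^0$ be the operator with kernel $\s^{(d-2)/2}e^{\s\om\cdot x}$. On a spherical harmonic $Y$ of degree $\ell$,
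\begin{equation}\label{E0}
E^0Y(x)=(2\pi)^{\frac d2}r^{1-\frac d2}I_{\ell+\frac d2-1}(\s r)\,Y(x/r),\qquad r=|x| .
\end{equation}
The Bessel functions satisfy $I_k(y)\le Cy^{-1/2}e^y$ for $k\ge0$. Also $I_k(y)\sim(2\pi y)^{-1/2}e^{y-k^2/(2y)}$ as $y\to\infty$, uniformly for $k=O(\sqrt y)$. For $|x|\le\s$ the kernel of $E$ is at most a constant times that of $E^0$. So for $u=Ef$ the last term in \eqref{three} is at most $C\|f\|$.

Put $E_a=\1_{B_a}E$ and $\tau=\s^{-1}e^{W(r_0)}$. Let $Q$ be the spectral projection of $E_a^*E_a$ for $[0,\tau^2]$. For fixed $t\in(0,\ve/4)$ let $X=\{t\s<|x|<2t\s\}$ and
\[
M=\1_Xe^{-W}E,\qquad M_0=\1_Xe^{-W+p_0|x|/(2\s)}E^0 .
\]
By \eqref{three}, $\|MQ\|\le C_0$ for large $\s$, with $C_0$ independent of $t$.

We compare $M$ and $M_0$ in the Hilbert--Schmidt norm $\|\cdot\|_2$. We have
\[
\|M-M_0\|_2^2\le C_t\,\s^{d-2}\int_\Sp\int_Xe^{-2\s(|x|-\om\cdot x)}
\Big|e^{(\xi-\s\om)\cdot x}\vt_\xi(x)\varrho^{\frac12}-e^{p_0|x|/(2\s)}\Big|^2dx\,d\om .
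\]
The weight is at most $e^{-|x_\perp|^2/(2t)}$, where $x_\perp$ is the component of $x$ orthogonal to $\om$, and it is negligible for $\om\cdot x<0$. Hence the inner integral is $O(\s)$, uniformly in $\om$. Since $\xi-\s\om=\frac{\mu}{2\s}\om+O(\s^{-3})$, the limits \eqref{lim} show that it is $o(\s)$ for a.e. $\om$. By dominated convergence
\[
\|M-M_0\|_2^2=o(\s^{d-1}).
\]

Let $\cH$ be the span of the harmonics of degree $\le(1-\delta)\nu$. Denote its dimension by $n$ and the projection onto it by $P_\cH$. The operator $M_0^*M_0$ is diagonal in the harmonics. On $X$ we have $W(r)\le\s r-\nu^2/(2\s r)+C$ by \eqref{W}. So \eqref{E0} gives, for large $\s$,
\[
M_0^*M_0\ge\kappa^2:=c\,t\,e^{\delta b^2/(2t)}\qquad\text{on }\cH,
\]
with $c$ independent of $t$. Hence $P_\cH=ZM_0$, where $Z$ has rank $n$ and norm at most $1/\kappa$. Fix $t$ so small that $C_0/\kappa\le\delta/2$. Then for large $\s$
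\[
\|P_\cH Q\|_2\le\|ZMQ\|_2+\|Z(M_0-M)\|_2\le\delta\sqrt n .
\]

It follows that $\|Qf\|\le\frac1{10}\|f\|$ on a subspace of $\cH$ of codimension at most $100\delta^2n$. Take $f$ in this subspace with $Jf=\pm f$, and put $f'=f-Qf$. Then $\pm\lan Jf',f'\ran\ge\frac12\|f'\|^2$. By the definition of $Q$ we have $f'=E_a^*\vp$ with $\|\vp\|\le\|f'\|/\tau$, where $\vp$ depends linearly and injectively on $f$. By \eqref{EJE},
\[
\pm\lan K\vp,\vp\ran\ge\tfrac12\tau^2\|\vp\|^2
\]
on a space of dimension at least $(\frac12-100\delta^2-o(1))n$. Finally $\tau\ge\s^{-1}e^{\Psi(\tilde\nu,r_0\s)}$ by \eqref{W}. This proves \eqref{Kpm} when $\delta$ and $a-r_0$ are small. The last statement follows by the min-max principle, again using finitely many $b$.
\end{proof}

\section{Properties of the determinant}

Lemma \ref{Lup} i) gives \eqref{sK}. Hence for each fixed $C_1$ and large $z\in S_\alpha$,
\begin{equation}\label{Dup}
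\log|D(z,g)|\le\sum_j\log\big(1+C|g|s_j(K(z))\big)\le C|z|^d,\qquad |g|\le C_1|z| .
\end{equation}
Define
\[
P(z)=\max_{|g|\le1}\log|D(z,g)| .
\]
This function is continuous and subharmonic, and $P\ge0$ because $D(z,0)=1$.

\begin{proposition}\label{PP}
If $q$ satisfies \eqref{Q}, then $P(\s)\ge c\s^d$ for all large $\s>0$.
\end{proposition}

The difficulty is that $qK$ is a product of two indefinite operators, so large singular values need not produce large eigenvalues. After a translation and, if necessary, a change of the signs of $q$ and $g$, we may assume that $q\ge c_0$ on $B_{2\rho}$. We need two lemmas.

\begin{lemma}\label{Lind}
Let $\s\ge1$. Let finitely many functions $w_j\in L^2(B_{2\rho})$, with distinct $j\in\N$, solve $(-\Delta+p+\s^2+ij^4q)w_j=0$. Then
\[
\|w_j\|_{B_\rho}\le C\Big\|\sum\nolimits_kw_k\Big\|_{B_{2\rho}},
\]
where $C$ does not depend on $\s$, on $j$ or on the number of terms.
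\end{lemma}

\begin{proof}
Let $A=q^{-1}(-\Delta+p+\s^2)\ge0$ be the Dirichlet operator in $L^2(B_{2\rho},q\,dx)$, and put $\mu_k=-ik^4$. Take $f\in C_0^\infty(B_\rho)$. By finite speed of propagation, $\cos(t\sqrt A)f$ is supported in $\overline{B}_{3\rho/2}$ for $|t|\le t_0=\rho\sqrt{c_0}/2$. For these $t$ the function $y(t)=\int w_k\cos(t\sqrt A)f\,q\,dx$ therefore satisfies $y''=-\mu_ky$ and $y'(0)=0$. By the Paley--Wiener theorem,
\begin{equation}\label{PW}
\int w_k\,\Phi(A)f\,q\,dx=\Phi(\mu_k)\int w_kf\,q\,dx
\end{equation}
whenever $\zeta\mapsto\Phi(\zeta^2)$ is entire of exponential type $\le t_0$ and belongs to $L^2(\R)$.

Take $a_n=cn^{-3/2}$ with $\sum a_n=t_0$, and put
\[
\Phi_0(\mu)=\prod_{n\ge1}\frac{\sin(a_n\sqrt\mu)}{a_n\sqrt\mu},\qquad
\Phi_j(\mu)=\frac{\Phi_0(\mu)}{\Phi_0(\mu_j)}\prod_{k\ge1,\ k\ne j}\frac{1-\mu/\mu_k}{1-\mu_j/\mu_k}.
\]
Counting the factors with $a_n\sqrt\mu\ge e$ gives $|\Phi_0(\mu)|\le Ce^{-c\mu^{1/3}}$ for $\mu\ge0$. Since $\Phi_0$ is a product of factors $1-\mu/x$ with $x>0$, we have $|\Phi_0(\mu_j)|\ge1$. Moreover,
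\[
\prod_{k\ne j}|1-\mu/\mu_k|\le Ce^{C|\mu|^{1/4}},\qquad
\prod_{k\ne j}|1-j^4/k^4|\ge\prod_{k\ne j}|1-j^2/k^2|=\tfrac12 .
\]
So $\Phi_j$ is admissible in \eqref{PW}, $\Phi_j(\mu_k)=\delta_{jk}$, and $\|\Phi_j(A)\|\le C$. It remains to sum \eqref{PW} over $k$ with $\Phi=\Phi_j$.
\end{proof}

\begin{lemma}\label{Lin}
Let $q,G_0,Y$ be bounded self-adjoint operators, where $G_0\ge0$ is compact, $\|q\|\|G_0\|\le\frac14$, and $Y$ has rank at most $N$. Put $D_Y(g)=\det(I+g(I+gqG_0)^{-1}qY)$. Then, with an absolute constant $C$,
\begin{align}
\log|D_Y(ij^4)|&\le\max_{|g|=1}\log|D_Y(g)|+CN\log(2j)&&\text{for all }j\in\N,\label{in1}\\
\log|D_Y(ij^4)|&\ge-CN\log(2j)&&\text{for all but at most $2N$ values of $j$}.\label{in2}
\end{align}
\end{lemma}

\begin{proof}
The spectrum of $qG_0$ is real, so $D_Y$ is defined at these points. Compress the operators to increasing finite-dimensional subspaces containing the range of $Y$, and add a small positive constant to $G_0$. The determinants converge, and both statements pass to the limit. So we may assume that we have matrices, that $G_0>0$, and that $G_0+Y$ is invertible. Then
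\[
D_Y(g)=\prod_k\frac{1+g\beta_k}{1+g\alpha_k},
\]
where $\alpha_k\in I_0=(-\frac12,\frac12)$ are the zeros of $\det(q-xG_0^{-1})$ and $\beta_k\in\C$ are the zeros of $\det(q-x(G_0+Y)^{-1})$.

For real $x$ these two Hermitian matrices differ by rank at most $N$. Hence their numbers of negative eigenvalues differ by at most $N$. As $x$ passes a zero, the first number increases by exactly its multiplicity, while the second changes by at most the multiplicity. Therefore
\[
\#\{\beta_k\in I\}\ge\#\{\alpha_k\in I\}-2N
\]
for every open interval $I$. The total numbers of $\alpha_k$ and $\beta_k$ are equal. So at most $2N$ of the $\beta_k$ lie outside $I_0$, and the two counting functions on $I_0$ differ by at most $2N$. With $t=j^4$, integration by parts gives
\[
\log|D_Y(it)|=\sum_{\beta_k\notin I_0}\log|1+it\beta_k|+O(N\log 2t).
\]

Now $\log|1+it\beta|\le\log_+|\beta|+\log 2t$. By Jensen's formula, $\sum\log_+|\beta_k|$ is the mean of $\log|D_Y|$ over $|g|=1$. This proves \eqref{in1}. Next, $|1+it\beta|\ge1/(2t)$ unless $|it+1/\beta|<1$. For a given $\beta$ the latter can happen for at most one $j$. This proves \eqref{in2}.
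\end{proof}

\begin{proof}[Proof of Proposition \ref{PP}]
All operators are taken at $z=\s$. Put $\cR(g)=\Gs(I+gq\Gs)^{-1}$. Since $H_0+\s^2\le2\s^2(1-\Delta)$ for large $\s$, we have
\begin{equation}\label{H-1}
\lan G\vp,\vp\ran\ge\tfrac12\s^{-2}\|\vp\|^2_{H^{-1}(\R^d)},\qquad\vp\in L^2(\Omega).
\end{equation}
We shall study the system
\begin{equation}\label{sys}
\vp+gqu=f,\qquad u=\Gs\vp,\qquad f\in L^2(B_\rho).
\end{equation}
It implies $(-\Delta+p+\s^2)u=\vp$ in $\Omega$, and $u=\cR(g)f$ when $\cR(g)$ exists.

{\it Step 1. An identity.} Apply Lemma \ref{Llow} with $a=\rho$ and $b$ small. We get a subspace $\cF\subset L^2(B_\rho)$ of dimension $n\asymp\s^{d-1}$ on which $\lan K\vp,\vp\ran\ge e^{2c\s}\|\vp\|^2$. Let $\pi$ be the projection onto $\cF$ and let $M=\pi\Gs\pi$ act on $\cF$. Then
\[
\|M^{-1}\|\le e^{-c\s},\qquad\log|\det M|\ge c\s^d .
\]
Put $Z=\Gs\pi M^{-1}\pi\Gs$. Using $\det(I-AB)=\det(I-BA)$ we find
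\begin{equation}\label{id}
\det{}_{\cF}(\pi\cR(g)\pi)=\det M\cdot\det\big(I-g(I+gq\Gs)^{-1}qZ\big).
\end{equation}
The left side is huge at $g=0$. We show that it is at most $\s^{Cn}$ at suitable imaginary $g$, and that this forces $D$ to be large.

{\it Step 2. Odd $d$: a resolvent bound.} Here $\Gs$ is self-adjoint. Take a ball $\Omega'\supset\overline\Omega$. Let $E'$ be $E$ composed with the projection that removes the first $C_1\s^{d-1}$ singular vectors of $\1_{\Omega'}E$, and let $K'=E'JE'^*$ on $L^2(\Omega)$. For large $C_1$, Lemma \ref{Lup} i) and the interior $H^1$ estimate for \eqref{eq} show that $K'$ has trace norm at most $e^{-\s}$ and that $|\lan K'\vp,\vp\ran|\le e^{-\s}\|\vp\|_{H^{-1}}^2$. By \eqref{H-1},
\[
\Gs=G_0+Y,\qquad 0\le G_0:=G+c_mK'\le2\s^{-2},\qquad Y=Y^*,\qquad\operatorname{rank}Y\le N\asymp\s^{d-1}.
\]
For $|g|\le1$ we have $D(\s,g)=(1+o(1))D_Y(g)$.

Let $\delta=c_1N^{-2}$ with $c_1$ small, and put $t_j=j^4$. Call $j$ {\it bad} if \eqref{sys} with $g=it_j$ has a solution $(\vp_j,u_j,f_j)$ with $\|u_j\|_{B_\rho}=1$ and $\|f_j\|\le\delta$. We claim that at most $N$ values of $j$ are bad.

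Suppose that $N+1$ values are bad. For any two of them, equal or not,
\[
\lan\Gs\vp_k,\vp_j\ran=\lan u_k,f_j\ran+it_j\lan qu_k,u_j\ran=\lan f_k,u_j\ran-it_k\lan qu_k,u_j\ran .
\]
Eliminating $\lan qu_k,u_j\ran$ gives
\[
|\lan\Gs\vp_k,\vp_j\ran|=\frac{|t_k\lan u_k,f_j\ran+t_j\lan f_k,u_j\ran|}{t_j+t_k}\le\delta .
\]
Choose $x_j\in\C$ with $\sum|x_j|=1$ so that $\vp=\sum x_j\vp_j$ satisfies $Y\vp=0$. Then $\lan G_0\vp,\vp\ran\le\delta$, and so
\[
\Big\|\sum x_ju_j\Big\|=\|G_0\vp\|\le\sqrt\delta .
\]
The operator $H_0+\s^2+it_jq$ has real part $\ge1$, so its inverse has norm $\le1$. Apply Lemma \ref{Lind} to $w_j=x_j\big(u_j-(H_0+\s^2+it_jq)^{-1}f_j\big)$. We get $|x_j|(1-\delta)\le C(\sqrt\delta+\delta)$ for each $j$. Some $|x_j|$ is at least $1/(N+1)$, so this is impossible for small $c_1$. The claim is proved.

If $I+it_jq\Gs$ has a kernel, then \eqref{sys} has a solution with $f=0$ and $u\ne0$. By unique continuation $u\ne0$ in $L^2(B_\rho)$, so $j$ is bad. Hence for every other $j$ the operator $\cR(it_j)$ exists and $\|\pi\cR(it_j)\pi\|\le1/\delta$.

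{\it Step 3. Odd $d$: conclusion.} The operator $Y-Z$ is self-adjoint and has rank at most $N+n$. Choose $j\le3N+2n+1$ which is not bad and for which \eqref{in2} holds for $D_{Y-Z}$. The last determinant in \eqref{id} equals $D_{Y-Z}(g)/D_Y(g)$. Taking $g=it_j$ and using \eqref{in1} we obtain
\[
\log|\det M|\le n\log\frac1\delta+\log|D_Y(it_j)|-\log|D_{Y-Z}(it_j)|\le P(\s)+C\s^{d-1}\log\s .
\]

{\it Step 4. Even $d$.} Now $c_mK$ is skew-adjoint. Consider \eqref{sys} with $g=it$, $\frac12\le t\le1$. We have
\[
\lan G\vp,\vp\ran=\Re\lan u,\vp\ran=\Re\lan u,f\ran .
\]
Let $\chi\in C_0^\infty(B_{2\rho})$, $0\le\chi\le1$, be equal to $1$ on $B_\rho$. By \eqref{H-1}, $\|\vp\|_{H^{-1}}^2\le2\s^2\|\chi u\|\|f\|$. In particular $\cR(it)$ exists.

Testing $(-\Delta+p+\s^2)u=\vp$ against $\chi^4u$ gives $\|\chi^2u\|_{H^1}\le C(\|\chi u\|+\|\vp\|_{H^{-1}})$. Testing $itqu=f-\vp$ against $\chi^2u$ gives
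\[
\tfrac12c_0\|\chi u\|^2\le\|f\|\|\chi u\|+\|\vp\|_{H^{-1}}\|\chi^2u\|_{H^1}.
\]
These three estimates imply $\|\chi u\|\le C\s^2\|f\|$. Thus $\|\pi\cR(it)\pi\|\le C\s^2$.

By \eqref{id}, the function
\[
\Phi(g)=D(\s,g)\det{}_\cF(\pi\cR(g)\pi)=\det M\cdot\det\big(I+g(I+gqG)^{-1}q(c_mK-Z)\big)
\]
is holomorphic for $|g|\le\s$. There it is bounded by $e^{C\s^d}$, because $M$ and $Z$ have rank $n$ and norm at most $e^{C\s}$. On the segment $[\frac i2,i]$ we have $\log|\Phi|\le P(\s)+Cn\log\s$. In the disc $|g|<\s$ slit along this segment, the circle has harmonic measure $O(1/\log\s)$ at $0$. Hence
\[
\log|\det M|=\log|\Phi(0)|\le P(\s)+o(\s^d).\qedhere
\]
\end{proof}

The last lemma passes from $P$ to an individual $g$. Put $R_n=e^{\sqrt n}$, so that $R_{n+1}/R_n\to1$.

\begin{lemma}\label{Lg}
For all $g$ outside a set $\cE\subset\C$ of Hausdorff dimension zero, and on each sheet,
\begin{equation}\label{L1}
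R_n^{-d}\big(\log|D(R_nz,g)|-P(R_nz)\big)\to0\qquad\text{in}\quad L^1_{loc}(\Re z>0).
\end{equation}
\end{lemma}

\begin{proof}
Fix the sheet, a closed disc $X\subset\{\Re z>0\}$ and $A\ge1$. Let $z\in X$ and let $R$ be large. By \eqref{Dup} the function $f=D(Rz,\cdot)$ satisfies $\log|f|\le CR^d$ for $|g|\le R$, and $f(0)=1$. By Jensen's formula it has at most $N=\lceil CR^d/\log R\rceil$ zeros $g_k$ in the disc $|g|<\sqrt R$.

Divide $f$ by the Blaschke product of this disc. The quotient $f_1$ has no zeros there, $\log|f_1|\le CR^d$ and $|f_1(0)|\ge1$. By Harnack's inequality $\log|f_1|$ varies by $O(R^{d-1/2})$ on $|g|\le A$. On the same set, the logarithm of the modulus of the $k$-th Blaschke factor is a constant minus $\log_+(1/|g-g_k|)$, up to $O(1)$. The mean of $\log_+(1/|g-g_k|)$ over $|g|=1$ is bounded. Hence
\[
\big|\log|f(g)|-P(Rz)\big|\le CN+\sum_k\log_+\frac1{|g-g_k|},\qquad|g|\le A .
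\]

Let $\lambda$ be a probability measure on $|g|\le A$ which gives mass $O(s^{2\kappa})$ to every disc of radius $s$, for some $\kappa>0$. Then $\int|g-w|^{-\kappa}d\lambda(g)\le C$ for all $w$. Let $Y_R(g)$ be the mean over $z\in X$ of $N^{-1}\big|\log|D(Rz,g)|-P(Rz)\big|$. By convexity of the exponential, $\int e^{\kappa Y_R}d\lambda\le C$. Therefore
\[
\lambda\big\{Y_{R_n}>\sqrt{\log R_n}\big\}\le Ce^{-\kappa n^{1/4}} .
\]
By the Borel--Cantelli lemma the convergence \eqref{L1} holds in $L^1(X)$ for $\lambda$-a.e. $g$. By Frostman's lemma, the Borel set where it fails has dimension zero. Take a countable union over the sheets, $X$ and $A$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{LK} continues $K$ to each $S_\alpha$, and these continuations agree on the real axis. Together with a thin neighbourhood of $(0,\infty)$ they define $K$ on a domain $\cZ$. The bound \eqref{sK} follows from Lemma \ref{Lup} i). It remains to prove \eqref{Gs} for small $z>0$.

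Near $0$ write $\Lambda(\xi)=A(\xi)\xi\cdot\xi$, where $A$ is an even, real analytic, symmetric matrix and $A(0)>0$. The map $\xi\mapsto A(\xi)^{1/2}\xi$ has an odd real analytic inverse $\Theta$, and $\Lambda(\Theta(y))=y^2$. Being odd, $\Theta$ maps imaginary vectors to imaginary vectors. Put
\[
\Phi(z^2)=\int_\Sp\cB(\Theta(z\om))\det\Theta'(z\om)\,d\om .
\]
The function $\Phi$ is holomorphic near $0$. The substitution $\xi=\Theta(y)$ in \eqref{K} gives $K(z)=z^{d-2}\Phi(z^2)$.

In the Bloch expansion of the resolvent, only the first band near $k=0$ is singular at $z=0$. Substitute $ik=\Theta(it\om)$ there. Up to functions holomorphic in $z^2$ near $0$ we get
\[
(2\pi)^dG(z)\equiv\int_0^{t_0}\frac{t^{d-1}\Phi(-t^2)}{t^2+z^2}\,dt\equiv\Phi(z^2)\int_0^{t_0}\frac{t^{d-1}dt}{t^2+z^2}\equiv
\begin{cases}(-1)^{\frac{d-1}2}\frac\pi2K(z),&d\text{ odd},\\ (-1)^{\frac d2}K(z)\log z,&d\text{ even}.\end{cases}
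\]
Since $K(-z)=(-1)^dK(z)$ near $0$, this yields \eqref{Gs}.
\end{proof}

Below we use a standard compactness property, see \cite[\S3.2]{H}. A locally bounded sequence of subharmonic functions $u_k$ has a subsequence which converges in $L^1_{loc}$ to a subharmonic function $u$, and along it $\limsup u_k\le u$ at every point.

\begin{proof}[Proof of Theorem \ref{T2}]
i) Take $\alpha'\in(\alpha,\frac\pi2)$ with $k=\pi/(2\alpha')<d$. We have $D(\cdot,g)\not\equiv0$. Carleman's formula for the sector $|\arg z|\le\alpha'$, together with \eqref{Dup}, gives
\[
\sum_{r_*<|z_j|<2r}\Big(\frac1{|z_j|^k}-\frac{|z_j|^k}{(2r)^{2k}}\Big)\cos(k\arg z_j)\le Cr^{d-k},
\]
where $z_j$ are the zeros in that sector. All terms are nonnegative, and each zero counted in $\#(g,\alpha,r)$ contributes at least $cr^{-k}$.

ii) Let $g\notin\cE$, with $\cE$ from Lemma \ref{Lg}. Suppose that $\#(g,\alpha,r_k)=o(r_k^d)$ for some $r_k\to\infty$. Choose numbers $R'_k$ from the sequence $(R_n)$ so that $R_k'\to\infty$, $r_k/R'_k\to\infty$, and still $\#(g,\alpha,r_k)=o(R_k'^{\,d})$. Along a subsequence, $R_k'^{-d}P(R'_kz)$ converges to a subharmonic function $u\ge0$. Proposition \ref{PP} gives $u(\s)\ge c\s^d$ for all $\s>0$.

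By \eqref{L1}, $u$ is also the limit of $R_k'^{-d}\log|D(R'_kz,g)|$. The Laplacians of these functions tend to zero in the sector $|\arg z|<\alpha$. So $u$ is a nonnegative harmonic function in this sector. Harnack's inequality in the variable $z^{\pi/(2\alpha)}$ gives
\[
u(\s)\le\s^{\pi/(2\alpha)}u(1),\qquad\s\ge1 .
\]
This contradicts the lower bound, since $\pi/(2\alpha)<d$.

iii) The operator $gq^{1/2}\Gs(\s)q^{1/2}$ is compact, self-adjoint and analytic in $\s>0$. At $\s=r_*$ it has finitely many eigenvalues $\le-1$. Apply \eqref{Kpm}, with the appropriate sign and small $b$, on the ball where $q\ge c_0$. It shows that at $\s=r$ at least $cr^{d-1}$ eigenvalues lie below $-1$. Each eigenvalue that passes through $-1$ gives a zero of $D(\cdot,g)$, and the order of the zero is at least the dimension of the eigenspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We first show that
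\begin{equation}\label{uR}
u_R(z):=R^{-d}P(Rz)\to U(az)\qquad\text{in }L^1_{loc}(\Re z>0)\quad\text{as}\quad R\to\infty .
\end{equation}
For $|g|\le1$ the inequalities of Weyl and Horn for singular values give
\begin{equation}\label{WH}
\log|D(z,g)|\le\sum_j\log\big(1+C|g|\,s_j(\1_{B_a}E_+)\,s_j(\1_{B_a}E_-)\big).
\end{equation}
With Lemma \ref{Lup} this yields $u_R(z)\le U(az)+o(1)$, locally uniformly.

For the lower bound fix $b>0$. Along each ray from the origin, $\Re\Psi(b,az)$ increases from $-\infty$ to $\infty$. So the set $X_b=\{\Re z>0:\ \Re\Psi(b,az)>0\}$ is connected. On $X_b$ define
\begin{gather*}
v_R(z)=R^{-d}\max_{|w|=1}\log\big|D\big(Rz,\,we^{-2R\Psi(b,az)}\big)\big|,\\
U_b(z)=\frac4{(d-2)!}\int_0^b\nu^{d-2}\Re\big(\Psi(\nu,az)-\Psi(b,az)\big)\,d\nu .
\end{gather*}
The function $v_R$ is subharmonic and $0\le v_R\le u_R$, while $U_b$ is {\it harmonic}. By \eqref{WH} and Lemma \ref{Lup}, $v_R\le U_b+o(1)$ locally uniformly.

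Let $z\in X_b$ be real and put $\s=Rz$. Choose $g$ with $|g|=e^{-2R\Psi(b,az)}$ and $c_mg=it$, $t>0$. Put $\tilde K=q^{1/2}K(\s)q^{1/2}$ and $Y=(I+gq^{1/2}G(\s)q^{1/2})^{-1}-I$. Then
\[
D(\s,g)=\det(I+it\tilde K)\,\det\big(I+itY\tilde K(I+it\tilde K)^{-1}\big).
\]
Since $\tilde K$ is self-adjoint, the operator $itY\tilde K(I+it\tilde K)^{-1}$ has norm at most $\|Y\|\le\frac12$. By \eqref{sK} its trace norm is $O(\s^{d-1})$. Hence
\[
\log|D(\s,g)|\ge\sum_j\log_+\big(t\,s_j(\tilde K)\big)-C\s^{d-1}.
\]
For $a'<a$ we have $s_j(\tilde K)\ge c(a')\,s_j(\1_{B_{a'}}K\1_{B_{a'}})$. Lemma \ref{Llow}, with $a'\to a$, now gives $v_R(z)\ge U_b(z)-o(1)$.

Thus every subharmonic limit $v$ of $v_R$ satisfies $v\le U_b$ on $X_b$, with equality at the real points. By the maximum principle $v=U_b$. So every limit $u$ of $u_R$ satisfies $u\ge U_b$ on $X_b$, for all $b$. As $b$ increases to $\nu(az)$, the value $U_b(z)$ tends to $U(az)$. This proves \eqref{uR}.

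Let $g\notin\cE$. By \eqref{L1} and \eqref{uR}, $R_n^{-d}\log|D(R_nz,g)|\to U(az)$ in $L^1_{loc}$. Taking Laplacians, we get for the zeros $z_j$ of $D(\cdot,g)$
\[
R_n^{-d}\sum_j\delta_{z_j/R_n}\to\frac1{2\pi}\Delta\big(U(az)\big)
\]
weakly in $\Re z>0$. The limit measure has a smooth density. By Theorem \ref{T2} i), the zeros with $|\arg z_j|<\alpha$ and $|z_j|<\ve R_n$ contribute $O(\ve^d)$. Hence \eqref{weyl} holds along $r=R_n$. It holds for all $r$, because $\#(g,\alpha,\cdot)$ is monotone and $R_{n+1}/R_n\to1$.
\end{proof}

\end{document}
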